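\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sg}{\mathrm{Sg}}
\newcommand{\frob}{\mathrm{F}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PP}{\mathsf{PP}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Knapsacks are Universal for $k$-Feasibility:\\
Undecidability and the Exact Complexity\\ of the $k$-Frobenius Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For coprime positive integers $a_1,\dots,a_n$, the $k$-Frobenius number $\frob_k(a)$ is the largest integer that has fewer than $k$ representations as a non-negative integral combination of the $a_i$. We show that the way in which representations are distributed near this number is as general as lattice point counting itself. There are three groups of results.
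(1) A universality theorem. For any integral matrix with $N$ columns, the numbers of solutions along a segment of right-hand sides are exactly the numbers of representations of consecutive integers by $N+8$ explicit generators. Every integer beyond this window has at least a prescribed number of representations.
(2) Undecidability and complexity. When the generators and $k$ are polynomials in one parameter, no algorithm can check a proposed polynomial formula for $\frob_k(a)$, even for a certain fixed $n$. When $n$ and $k$ belong to the input, the $k$-Frobenius problem is $\NP^{\PP}$-complete.
(3) The largest integers $g_j$ with exactly $j$ representations. With $23$ generators, $g_0,\dots,g_{k-1}$ can occur in any of the $k!$ possible orders, for every $k$. With three generators, $g_0$ always comes first.
\end{abstract}

\noindent\textbf{Keywords:} Frobenius numbers, numerical semigroups, lattice points in parametric polyhedra, universality, Hilbert's tenth problem, counting hierarchy

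\smallskip
\noindent\textbf{Mathematics Subject Classification:} 11D07; 52C07; 68Q17; 03D35

\section{Introduction}

For $A\in\Z^{d\times n}$ and $b\in\Z^d$, let $IP_A(b)$ be the set of lattice points of the polyhedron $\{u\in\R^n: Au=b,\ u\ge 0\}$. Aliev, De Loera and Louveaux \cite{ADL} sort the integral vectors $b$ in the cone spanned by the columns of $A$ according to the size of $IP_A(b)$. Those with at least $k$ lattice points form the set $\sg_{\ge k}(A)$. The others are the \emph{$k$-holes}, and they form the set $\sg_{<k}(A)$.

The simplest matrices have a single row $a=(a_1,\dots,a_n)$ of positive integers with greatest common divisor one, where $n\ge2$. We call the $a_i$ \emph{coins}, and we write
\[
p_a(b)=\#\{u\in\Z^n_{\ge0}: a_1u_1+\dots+a_nu_n=b\}
\]
for the number of representations of $b\in\Z$. The coins are \emph{minimal} if none of them is a non-negative integral combination of the others. The \emph{$k$-Frobenius number} is
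\[
\frob_k(a)=\max\{b\in\Z: p_a(b)<k\}.
\]
We let $g_j(a)$ be the largest integer with exactly $j$ representations, if there is one. Thus $\frob_1(a)=g_0(a)$ is the classical Frobenius number.

For constant $k$ the known results on $\frob_k$ run parallel to those on $\frob_1$. We are interested in what happens once $k$ is allowed to vary, and we ask three questions.
\begin{itemize}
\item Which sequences of values can $p_a$ take just before the $k$-holes come to an end?
\item Can closed formulas for $\frob_k(a)$ be found, or at least verified, mechanically?
\item How hard is it to compute $\frob_k(a)$?
\end{itemize}
We answer the first question by showing that every lattice point counting function occurs. The answers to the other two follow from this.

\subsection*{Motivation, prior and related work}

The algorithmic theory begins with Kannan \cite{Kannan}, who computes $\frob_1(a)$ in polynomial time for fixed $n$. Using the generating functions of Barvinok and Woods \cite{BW}, this was extended in \cite{ADL} to $\frob_k(a)$ for fixed $n$ and $k$. For unbounded $n$, Ram\'irez Alfons\'in \cite{RA} proved that computing $\frob_1(a)$ is NP-hard. Matsubara \cite{Mat1} showed that the decision problem is $\Sigma_2^{\mathsf P}$-complete, and Rothvoss \cite{Rothvoss} has recently given a short account of that proof. The counting of $1$-holes is studied in \cite{Mat2}. We know of no completeness result when $k$ is part of the input.

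A second line of work looks for formulas. For two coins, $\frob_k(a_1,a_2)=ka_1a_2-a_1-a_2$ by Beck and Robins \cite{BR}, and Beck and Kifer \cite{BK} found formulas valid for all $k$ in a family with any number of coins. Suppose that the coins are polynomials in a parameter $t$. Roune and Woods \cite{RW} conjectured that $\frob_1(a(t))$ is then \emph{eventually quasi-polynomial}: for large $t$ it agrees with a polynomial on each residue class modulo some period. Shen \cite{Shen} proved this for $\frob_k(a(t))$ with any constant $k$; see also the general theorem of Bogart, Goodrick and Woods \cite{BGW}. The formula for two coins suggests allowing $k$ to be a polynomial in $t$ as well.

A third line concerns the order of the numbers $g_j$. Brown et al.\ \cite{Brown} noticed that $g_0,g_1,\dots$ need not increase. Shallit and Stankewicz \cite{SS} gave four minimal coins with $g_0>g_1$, and five minimal coins for which $g_0$ exceeds all of $g_1,\dots,g_k$. For three coins the inequality $g_0<g_1$ is proved in \cite{ADL}.

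The closest precedent for our main theorem is due to Nguyen and Pak \cite{NP1}. They show that, on a finite interval and up to a large additive constant, any integer-valued quasi-polynomial agrees with a shift of the Ehrhart function of some rational polytope. Their polytopes are not knapsack simplices, so their theorem makes no statement about $\frob_k$. In our theorem the polytope is a knapsack simplex, there is no additive constant, and no $k$-hole lies beyond the interval. The point of view is that of the universality theorem of De Loera and Onn \cite{DO} for three-way transportation polytopes.

\subsection*{Our Results}

There are five contributions, listed in the order in which they are proved.

\begin{enumerate}

\item First, the stratification by the number of solutions for an arbitrary matrix reappears at the top of a numerical semigroup, at the price of eight more columns. Let $e_1$ be the first unit vector.

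\begin{theorem}\label{main}
Let $A\in\Z^{d\times N}$ and $\beta\in\Z^d$, and let $M\ge0$, $K\ge1$ and $H\ge\max(1,M)$ be integers. Suppose that all entries of $A$, of $\beta$, and of the points of $IP_A(\beta+xe_1)$ for $0\le x<M$ have absolute value at most $H$. Then there are $N+8$ minimal coins $a$ and an integer $B>0$ such that
\begin{itemize}
\item[(i)] $p_a(B+x)=\#IP_A(\beta+xe_1)$ for all integers $0\le x<M$;
\item[(ii)] $p_a(b)\ge K$ for all integers $b\ge B+M$.
\end{itemize}
The coins and $B$ can be computed in polynomial time. For given $d$ and $N$ they are fixed polynomials, with integer coefficients, in $H,M,K$ and the entries of $A$ and $\beta$.
\end{theorem}

The number of coins depends neither on the length $M$ of the window nor on $K$. For applications we restate the theorem in a more flexible language. A \emph{linear circuit} with integer inputs $x,y_1,\dots,y_\nu$ is a sequence of gates $\gamma_1,\dots,\gamma_\sigma$. Gate $\gamma_i$ comes with an affine function $\lambda_i(x,y,\gamma_1,\dots,\gamma_{i-1})$ with integer coefficients; its value is $1$ if $\lambda_i\ge0$ and $0$ otherwise. The circuit \emph{accepts} when $\gamma_\sigma=1$. Negation, conjunction and disjunction are gates of this kind, so every Boolean combination of linear inequalities is a linear circuit.

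\begin{corollary}\label{circuits}
Let a linear circuit with $\sigma$ gates and inputs $x,y_1,\dots,y_\nu$, $\nu\ge1$, be given, together with positive integers $M,R,K$ and an integer bound $C\ge1$ on the absolute values of its coefficients. Put
\[
f(x)=\#\{y\in\{0,\dots,R-1\}^\nu:\ \text{the circuit accepts }(x,y)\}.
\]
One can compute in polynomial time $2\nu+3\sigma+9$ minimal coins $a$ and an integer $B>0$ such that $p_a(B+x)=f(x)$ for $0\le x<M$, and $p_a(b)\ge K$ for $b\ge B+M$. For given $\nu$ and $\sigma$, the coins and $B$ are fixed integer polynomials in $M,R,K,C$ and the coefficients of the circuit.
\end{corollary}

Manjunath and Smith \cite[Problem 1.4]{MS} ask which infinite sequences are sequences of $k$-Frobenius numbers. Up to a shift, monotonicity turns out to be the only restriction on an initial segment.

\begin{corollary}\label{sequences}
For any integers $c_1\le\dots\le c_k$ there are minimal coins $a$ and an integer $B$ with $\frob_j(a)=B+c_j$ for $j=1,\dots,k$.
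\end{corollary}

Sections \ref{secmain} and \ref{seccircuits} contain the proofs.

\item Second, Shen's theorem breaks down when $k$ is a polynomial in $t$, and one cannot even decide where it breaks down.

\begin{theorem}\label{undecidable}
There are an integer $n$ and polynomials $a_1,\dots,a_n,k,G\in\Z[\theta,t]$ with the following properties. For all integers $\theta\ge0$ and $t\ge1$, the numbers $a_i(\theta,t)$ are minimal coins and $k(\theta,t)\ge1$. For each $\theta\ge 0$, the function
\[
t\longmapsto \frob_{k(\theta,t)}\bigl(a_1(\theta,t),\dots,a_n(\theta,t)\bigr)
\]
either equals $G(\theta,t)$ for every $t\ge1$, or is not eventually quasi-polynomial. No algorithm decides, given $\theta$, which of the two cases occurs.
\end{theorem}

So there is no algorithm that verifies polynomial formulas for $k$-Frobenius numbers in one-parameter families with $n$ coins, whether the formula is claimed for all $t$ or only for large $t$. The proof is in Section \ref{secundec}.

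\item Third, in Section \ref{seccomplexity} we determine the complexity of the general problem. Recall that a language is in $\PP$ if membership is decided by comparing a $\#\mathsf P$ function with a threshold computable in polynomial time. Superscripts denote oracles.

\begin{theorem}\label{complexity}
Let the number of coins be part of the input, and let all integers be written in binary.
\begin{itemize}
\item[(i)] Given $a$, $k$ and $B$, deciding whether $\frob_k(a)\ge B$ is $\NP^{\PP}$-complete under many-one reductions.
\item[(ii)] The function $(a,k)\mapsto\#\sg_{<k}(a)$ belongs to $\#\mathsf P^{\PP}$, and computing it is $\PP^{\PP}$-hard under reductions that make two queries.
\end{itemize}
The hardness statements hold already for minimal coins.
\end{theorem}

By Toda's theorem \cite{Toda}, $\NP^{\PP}$ contains the whole polynomial hierarchy. Unless that hierarchy collapses, the $k$-Frobenius problem therefore lies in none of its levels, whereas the classical problem lies in the second.

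\item Fourth, a bounded number of coins produces every finite pattern of multiplicities. This is shown in Section \ref{secwords}.

\begin{theorem}\label{words}
Let $k\ge1$ and let $\sigma_1,\dots,\sigma_r$ be any sequence in $\{0,\dots,k-1\}$. There are $23$ minimal coins $a$ whose $r$ largest $k$-holes $b_1<\dots<b_r$ satisfy $p_a(b_j)=\sigma_j$ for all $j$. In particular, for every permutation $\sigma_1,\dots,\sigma_k$ of $0,\dots,k-1$ there are $23$ minimal coins with
\[
g_{\sigma_1}(a)<g_{\sigma_2}(a)<\dots<g_{\sigma_k}(a).
\]
\end{theorem}

\item Fifth, three coins are far from universal. In Section \ref{secthree} we extend the inequality $g_0<g_1$ of \cite{ADL} to every $k$.

\begin{theorem}\label{three}
For three coins $a$ and every $k\ge1$ for which $g_k(a)$ exists, $g_0(a)<g_k(a)$.
\end{theorem}

\end{enumerate}

We do not determine the least number of coins for which Theorem \ref{undecidable} or Theorem \ref{words} holds. For Theorem \ref{words} it lies between $4$ and $23$. Nor do we study the complexity of $\frob_k$ for a fixed number of coins.

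\section{Proof of Theorem \ref{main}: Six coins that close all later gaps}\label{secmain}

The proof has two steps. The first is the classical aggregation of equations (see, e.g., Bradley \cite{Bradley}), arranged so that the sum of the variables is constant. Given integers $w_0,\dots,w_J$ and $T$, put
\[
\varphi(y)=\#\Bigl\{u\in\Z_{\ge0}^{J+1}:\ \sum_j u_j=T,\ \sum_j w_ju_j=y\Bigr\}.
\]

\begin{lemma}\label{aggregate}
Under the hypotheses of Theorem \ref{main}, and with $J=N+1$, there are integers $T\ge2$, $\Omega\ge1$, $W\ge1$ and distinct $w_0,\dots,w_J\in[0,\Omega]$ such that
\[
\varphi(W+x)=\#IP_A(\beta+xe_1)\qquad\text{for }0\le x<M.
\]
For given $d$ and $N$, these numbers are integer polynomials in $H$ and the entries of $A$ and $\beta$.
\end{lemma}

\begin{proof}
Put $T=2N^2H$. Let $A'$ be the matrix with columns $A'_0,\dots,A'_{N+1}$ whose first $d$ rows are $(0\,|\,A\,|\,0)$ and whose last row is $(0,1,2,\dots,N,-1)$, and let $\beta'=(\beta,0)$. Fix $0\le x<M$. A point of $IP_A(\beta+xe_1)$ extends in exactly one way to a solution of
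\begin{equation}\label{system}
A'u=\beta'+xe_1,\qquad \sum_j u_j=T,\qquad u\in\Z^{N+2}_{\ge0}.
\end{equation}
Indeed, we must take $u_{N+1}=\sum_{j=1}^N ju_j\le N^2H$, and then $u_0\ge T-NH-N^2H\ge0$. Every solution of \eqref{system} arises in this way.

Put $\Lambda=NHT+2H+1$ and $\lambda=(1,\Lambda,\dots,\Lambda^d)$. Call $z\in\Z^{d+1}$ \emph{small} if all its entries have absolute value less than $\Lambda$. A small vector has $|\lambda\cdot z|<\Lambda^{d+1}$. It has $\lambda\cdot z=0$ only if $z=0$, since otherwise its first non-zero entry would be divisible by $\Lambda$.

The entries of $A'$ have absolute value at most $NH$. Hence $\beta'$, the columns of $A'$ and their differences are small. So is $A'u-\beta'-xe_1$ whenever $u\ge0$ and $\sum_ju_j=T$. Define
\[
w_j=\Lambda^{d+1}+\lambda\cdot A'_j,\qquad \Omega=2\Lambda^{d+1},\qquad W=T\Lambda^{d+1}+\lambda\cdot\beta'.
\]
Then $W\ge1$ and $w_j\in[0,\Omega]$. The $w_j$ are distinct, because the columns of $A'$ differ in their last entries. For $u\ge0$ with $\sum_j u_j=T$ we have
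\[
\sum_jw_ju_j-W-x=\lambda\cdot(A'u-\beta'-xe_1),
\]
and this vanishes exactly when $u$ solves \eqref{system}.
\end{proof}

The second step is the main one. We take six coins that give every large integer $K$ representations, but whose last gap is a long interval. The equation of Lemma \ref{aggregate} is encoded by further coins, chosen so that they reach the upper part of that interval only when none of the six is used. The pairs $2m,3m$ and $2v,3v$ below come from Shallit and Stankewicz \cite{SS}, who used them with $v=m+1$ to create many representations. Reading off the number of coins from the leading digit is also a feature of the reduction in \cite{Mat1,Rothvoss}.

\begin{lemma}\label{embed}
Let $T\ge2$, $\Omega\ge1$, $K\ge1$ and $Y\ge0$ be integers, and let $w_0,\dots,w_J\in[0,\Omega]$ be distinct integers. Put $P=T\Omega+1$, choose an integer $D\ge TP+Y$, and set
\[
q=3D+12K,\qquad L=qT,\qquad m=LD+TP+Y,\qquad v=m+D.
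\]
Let $c_j=qv+P+w_j$ and
\[
a=(2m,\ 3m,\ m+1,\ v-1,\ 2v,\ 3v,\ c_0,\dots,c_J).
\]
Then
\begin{itemize}
\item[(i)] $p_a(Lv+TP+y)=\varphi(y)$ for $0\le y<Y$;
\item[(ii)] $p_a(b)\ge K$ for $b\ge Lv+TP+Y$;
\item[(iii)] the entries of $a$ have greatest common divisor one and are minimal;
\item[(iv)] for $1\le k\le K$,
\[
\#\sg_{<k}(a)=Z+LY+\#\{0\le y<Y:\varphi(y)<k\},
\]
where $Z$ does not change when $Y$ varies and the other data, including $D$, stay fixed.
\end{itemize}
\end{lemma}

\begin{proof}
We give each coin a \emph{level} $\ell$ and an \emph{excess} $r\ge0$, so that its value is $\ell m+r$:
\[
\begin{array}{l|ccccccc}
\text{coin}&2m&3m&m+1&v-1&2v&3v&c_j\\ \hline
\text{level}&2&3&1&1&2&3&q\\
\text{excess}&0&0&1&D-1&2D&3D&qD+P+w_j
\end{array}
\]
The level and the excess of a combination of coins are obtained by adding. Let $\rho(\ell,r)$ be the number of combinations of level $\ell$ and excess $r$. The last two rows of the table do not involve $Y$, so neither does $\rho$. We call the $c_j$ the \emph{principal} coins. A combination of level $\ell$ with $s$ principal coins, counted with multiplicity, has $qs\le\ell$, and its excess is at most
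\begin{equation}\label{excess}
\ell D+s(P+\Omega).
\end{equation}

(i) Put $r_0=LD+TP$, so that $m=r_0+Y$. Consider a combination of level $\ell\le L$. It has $s\le T$. If $s\le T-1$, its excess is less than $r_0$, by \eqref{excess} and $(T-1)\Omega<P$. If $s=T$, then $\ell=L$ and no other coin is used; the excess is then $r_0+\sum_jw_ju_j$, where $u_j$ is the multiplicity of $c_j$. Thus for all $y\ge0$
\begin{equation}\label{top}
\rho(\ell,r_0+y)=0\quad(\ell<L),\qquad \rho(L,r_0+y)=\varphi(y).
\end{equation}
In particular, a combination of level $\ell<L$ has its value in $[\ell m,(\ell+1)m)$. Any combination of level $\ell$ has value at least $\ell m$. Therefore
\begin{equation}\label{digits}
p_a(\ell m+r)=\rho(\ell,r)\qquad\text{for }0\le\ell\le L,\ 0\le r<m.
\end{equation}
Since $Lm+r_0=Lv+TP$, part (i) follows from \eqref{top} and \eqref{digits}.

(ii) An integer $h\ge6K$ can be written as $2h_2+3h_3$ with $h_2,h_3\ge0$ in at least $K$ ways, because $h_3$ may be any number in $[0,2K)$ with the parity of $h$. So it suffices to write $b$ as a combination of coins plus $hm$ or $hv$, with $h\ge6K$.

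We have $Lv+TP+Y=(L+1)m$, so $b=\ell m+r$ with $\ell\ge L+1$ and $0\le r<m$. Put $i=\lceil r/D\rceil$. As $m\le(L+1)D$, we have $i\le L+1\le\ell$.

Suppose that $i\ge D+6K$. Put $j=iD-r\in[0,D)$, and let $\varepsilon\in\{0,1\}$ be the parity of $\ell-i$. Then
\[
b=\frac{\ell-i-\varepsilon}{2}\,(2m)+\varepsilon\,(m+1)+(j+\varepsilon)(v-1)+(i-j-\varepsilon)\,v,
\]
and $i-j-\varepsilon\ge i-D\ge6K$.

Suppose that $i<D+6K$. Write $r=2i'D+j$ with $0\le j<2D$, so that $2i'\le i$. Then
\[
b=i'\,(2v)+j\,(m+1)+(\ell-2i'-j)\,m,
\]
and $\ell-2i'-j\ge q-3D-6K=6K$.

(iii) A common divisor of $2m$, $3m$ and $m+1$ equals one. By \eqref{excess}, a combination of level at most $q$ has excess at most $qD+P+\Omega<m$. Each coin is therefore smaller than $(q+1)m$, and every representation of it has the same level and the same excess as the coin itself. The two coins of level one have different excesses, as $D\ge TP\ge 6$. Since $q>3$, a combination of level $\ell\in\{2,3\}$ has excess $0$ only if it is the coin $\ell m$, and excess $\ell D$ only if it is the coin $\ell v$. A combination of level $q$ with excess greater than $qD$ is a single principal coin, and these are distinct. So each coin has just one representation.

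(iv) By (ii) and \eqref{digits}, the $k$-holes correspond to the pairs $(\ell,r)$ with $0\le\ell\le L$, $0\le r<r_0+Y$ and $\rho(\ell,r)<k$. Let $Z$ be the number of those with $r<r_0$. The others are counted by \eqref{top}.
\end{proof}

To prove Theorem \ref{main}, apply Lemma \ref{embed} to the numbers of Lemma \ref{aggregate}, with
\begin{equation}\label{choice}
Y=W+M,\qquad D=TP+W+H,\qquad B=Lv+TP+W.
\end{equation}
The condition $D\ge TP+Y$ holds because $M\le H$. There are $(N+2)+6$ coins, and parts (i)--(iii) of the lemma give the stated properties. All numbers were defined by explicit integer polynomials, and all have polynomial bit length. The theorem is proved.

\section{Proofs of Corollaries \ref{circuits} and \ref{sequences}: Linear circuits}\label{seccircuits}

\noindent\emph{Proof of Corollary \ref{circuits}.}
Put $E=C(M+\nu R+\sigma+1)$. Then $|\lambda_i|<E$ whenever $0\le x<M$, $0\le y_j<R$ and the earlier gates have values in $\{0,1\}$. Consider the following system in the $1+2\nu+3\sigma$ non-negative integer variables $\xi,y_j,y_j',\gamma_i,s_i,s_i'$:
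\begin{gather*}
\xi=x,\qquad \gamma_\sigma=1,\qquad y_j+y_j'=R-1\quad(1\le j\le\nu),\\
\lambda_i(\xi,y,\gamma_1,\dots,\gamma_{i-1})+E-E\gamma_i=s_i,\qquad s_i+s_i'=E-1\quad(1\le i\le\sigma).
\end{gather*}
The two equations of index $i$ force $\gamma_i=1+\lfloor\lambda_i/E\rfloor$ and determine $s_i$ and $s_i'$. By induction on $i$, this $\gamma_i$ is the value of the $i$th gate. So the system has exactly $f(x)$ solutions for $0\le x<M$. Only its first right-hand side depends on $x$, and Theorem \ref{main} applies with $H=2E$. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{sequences}.}
We may assume that $c_1=0$. Take $\nu=1$, $R=K=k$, $M=c_k+1$, and a circuit that accepts $(x,y)$ when $y=j-1$ and $x>c_j$ for some $j$. Then $f(x)=\#\{j:c_j<x\}$, which is less than $j$ exactly when $x\le c_j$. Hence $\frob_j(a)=B+c_j$. \qed

\section{Proof of Theorem \ref{undecidable}: Hilbert's tenth problem and formulas for $\frob_k$}\label{secundec}

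We use the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Matiyasevich} in the following form. There is a polynomial $\Phi\in\Z[\theta,z_1,\dots,z_r]$ such that no algorithm decides, given $\theta\in\Z_{\ge0}$, whether $\Phi(\theta,z)=0$ has a solution $z\in\Z^r_{\ge0}$. Put
\[
\Psi(\theta,t,z_0,\dots,z_r)=t\,\Phi(\theta,z_1,\dots,z_r)^2+z_0^2-t.
\]
For integer arguments with $t\ge1$,
\begin{equation}\label{psi}
\Psi<0\quad\Longleftrightarrow\quad\Phi=0\ \text{ and }\ z_0^2<t.
\end{equation}

We now turn $\Psi$ into a number of lattice points. As in \cite{NP1}, monomials become boxes, and negative terms are absorbed by adding a large constant. That constant will be $k$. Write $\Psi=\sum_{i=1}^s\varepsilon_ic_i\mu_i$ with signs $\varepsilon_i$, positive integers $c_i$ and monomials $\mu_i$. With $\delta=\deg\Psi$, write $\mu_i=\mu_{i1}\cdots\mu_{i\delta}$, where each factor is one of $1,\theta,t,z_0,\dots,z_r$. Put
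\[
R=\theta+t+s+\max_ic_i,\qquad k=K=R^{\delta+2},\qquad M=t^{r+1}+1.
\]
For $z\in\{0,\dots,t-1\}^{r+1}$, the sets
\[
U_i(z)=\{(i,y_0,\dots,y_\delta)\in\Z_{\ge0}^{\delta+2}:\ y_0<c_i,\ \ y_j<\mu_{ij}\text{ for }1\le j\le\delta\}
\]
are disjoint subsets of $\{0,\dots,R-1\}^{\delta+2}$, and $U_i(z)$ has $c_i\mu_i$ elements. Let $U_+(z)$ and $U_-(z)$ be the unions of those with $\varepsilon_i=1$ and $\varepsilon_i=-1$, respectively.

Consider inputs $x$ and $(z,\eta,y)\in\{0,\dots,R-1\}^{(r+1)+1+(\delta+2)}$. Accept when both of the following hold:
\begin{itemize}
\item $z_0,\dots,z_r<t$ and $x=1+z_0+z_1t+\dots+z_rt^r$;
\item either $\eta=0$ and $y\in U_+(z)$, or $\eta=1$ and $y\notin U_-(z)$.
\end{itemize}
For given $\theta$ and $t$, this is a Boolean combination of linear inequalities in the inputs. Its shape does not depend on $\theta$ or $t$. Using Boolean gates with at most two arguments, we obtain a linear circuit with a fixed number of gates. Its coefficients are fixed polynomials in $\theta$ and $t$, bounded in absolute value by $C=R+t^r$. Its counting function satisfies
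\[
f(0)=0,\qquad f(x)=k+\Psi(\theta,t,z)\quad(1\le x<M),
\]
where $z$ is the vector of digits of $x-1$ in base $t$ (and $z=0$ if $t=1$).

Corollary \ref{circuits} gives a fixed number $n$ of coins $a_i(\theta,t)$ and a number $B$, all of them integer polynomials in $\theta$ and $t$. Let $G=B$. The integer $G$ is a $k$-hole, and there are no $k$-holes from $G+M$ on. By \eqref{psi}, the $k$-holes in between are the numbers
\[
G+1+z_0+z_1t+\dots+z_rt^r\quad\text{with}\quad 0\le z_i<t,\quad z_0^2<t,\quad\Phi(\theta,z_1,\dots,z_r)=0.
\]

Fix $\theta$. If $\Phi(\theta,\cdot)$ has no zero in $\Z^r_{\ge0}$, then $\frob_k(a)=G$ for every $t\ge1$. Suppose that it has a zero. Then for all large $t$ the largest $k$-hole is one of the numbers above, with $z_0=\lfloor\sqrt{t-1}\rfloor$, so
\[
\frob_k(a)-G-1\equiv\lfloor\sqrt{t-1}\rfloor\pmod t.
\]
If $\frob_k(a)$ were eventually quasi-polynomial, the left-hand side would equal $Q(t)/h$ on an infinite arithmetic progression, for some $Q\in\Z[t]$ and some integer $h\ge1$. Then $t$ would divide $h\lfloor\sqrt{t-1}\rfloor-Q(0)$ for infinitely many $t$. But for large $t$ this number lies strictly between $0$ and $t$.

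So the first case of the theorem occurs exactly when $\Phi(\theta,\cdot)$ has no zero in $\Z^r_{\ge0}$, and the second case occurs otherwise. By the choice of $\Phi$, no algorithm distinguishes them. The theorem is proved.

\section{Proof of Theorem \ref{complexity}: The counting hierarchy}\label{seccomplexity}

Let $\psi(\xi,y)$ be a Boolean formula in $\xi\in\{0,1\}^r$ and $y\in\{0,1\}^s$, with $s\ge1$. Call $\xi$ \emph{good} if $\psi(\xi,y)$ is true for more than half of all $y$. We use two standard facts \cite{Wagner,Toran,LGM}. Deciding whether some $\xi$ is good (\textsc{E-MajSat}) is $\NP^{\PP}$-complete. Deciding whether more than half of all $\xi$ are good (\textsc{MajMajSat}) is $\PP^{\PP}$-complete.

We begin with the upper bounds. The number $(k-1)a_1a_2$ has $k$ representations by $a_1$ and $a_2$. Together with the classical bound $\frob_1(a)<(\max_i a_i)^2$, this gives
\[
\frob_k(a)\le\frob_1(a)+(k-1)a_1a_2<k\,(\max_ia_i)^2.
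\]
So all $k$-holes have polynomial bit length. Since $(a,b)\mapsto p_a(b)$ is in $\#\mathsf P$, one query to $\PP$ tells whether $b$ is a $k$-hole. Guessing $b$ proves both membership claims.

For hardness, take the circuit with inputs $x$ and $(\xi,y)$ that accepts when $x=\sum_i2^{i-1}\xi_i$ and $\psi(\xi,y)$ is false. Apply Corollary \ref{circuits} with $R=2$, $M=2^r$ and $k=K=2^{s-1}$. Then $f(x)<k$ exactly when the binary digits of $x$ form a good $\xi$. Hence $\frob_k(a)\ge B$ if and only if some $\xi$ is good, which proves (i).

For (ii), let $a'$ be the coins that Theorem \ref{main} produces from the same system and the same $H$ and $K$, but with $M$ replaced by $0$. By \eqref{choice}, this changes $Y$ from $W+M$ to $W$ and leaves the other data of Lemma \ref{embed} as they were. Part (iv) of that lemma gives
\[
\#\sg_{<k}(a)-\#\sg_{<k}(a')=LM+\#\{\xi:\ \xi\text{ is good}\}.
\]
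As $L$ is known, two queries determine the number of good $\xi$. The theorem is proved.

\section{Proof of Theorem \ref{words}: Continued fractions and $23$ coins}\label{secwords}

A system of bounded size must now store a sequence of arbitrary length. Following an idea of Nguyen and Pak \cite{NP2}, we store it in the residues of the convergents of a continued fraction, and we recognize convergents by the absence of lattice points.

Fix a prime $\kappa>k$. Put $u_0=0$, $u_1=1$ and
\[
u_{j+1}=c_ju_j-u_{j-1}\qquad(1\le j\le r+1).
\]
Here $c_{r+1}=2$, and for $j\le r$ the integer $c_j\ge2$ is chosen so that
\begin{equation}\label{residues}
u_{j+1}\equiv\sigma_j+1\pmod\kappa.
\end{equation}
This is possible by induction, since $u_j\not\equiv0\pmod\kappa$. Run the same recurrence backwards: put $v_{r+2}=0$, $v_{r+1}=1$ and $v_{j-1}=c_jv_j-v_{j+1}$. As $c_j\ge2$, the $u_j$ increase strictly and the $v_j$ decrease strictly. Let $\mu=v_0$ and $\alpha=v_1$, and let $\pi(u)\in[0,\mu)$ be the remainder of $\alpha u$ modulo $\mu$.

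\begin{lemma}\label{records}
Let $1\le j\le r+1$. Then $\pi(u_j)=v_j$, and $\pi(u)>v_j$ for all other $u$ with $1\le u<u_{j+1}$.
\end{lemma}

\begin{proof}
The vectors $(u_0,v_0)=(0,\mu)$ and $(u_1,v_1)=(1,\alpha)$ form a basis of the lattice $\{(u,v)\in\Z^2:v\equiv\alpha u\pmod\mu\}$. By the recurrence, so do $(u_j,v_j)$ and $(u_{j+1},v_{j+1})$. Since $0<v_j<\mu$, we get $\pi(u_j)=v_j$.

Let $1\le u<u_{j+1}$, and write $(u,\pi(u))=h(u_j,v_j)+h'(u_{j+1},v_{j+1})$ with integers $h,h'$. Put $s=h+h'$. Then
\begin{align*}
u&=su_{j+1}-h(u_{j+1}-u_j)=su_j+h'(u_{j+1}-u_j),\\
\pi(u)&=sv_{j+1}+h(v_j-v_{j+1})=sv_j-h'(v_j-v_{j+1}).
\end{align*}
If $h=0$, then $u$ is a multiple of $u_{j+1}$. If $h<0$, then $\pi(u)\ge0$ forces $s\ge1$, whence $u>u_{j+1}$. Both are impossible, so $h\ge1$. Now $u<u_{j+1}$ forces $h'\le0$, and $u>0$ forces $s\ge1$. Hence $\pi(u)\ge v_j$. Equality requires $s=1$ and $h'=0$, that is, $u=u_j$.
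\end{proof}

Put $M=u_{r+1}+1$, and for $1\le x<M$ let
\[
\tau(x)=\#\{1\le u<x:\ \pi(u)\le\pi(x)\}.
\]
By Lemma \ref{records}, $\tau(x)=0$ for $x=u_1,\dots,u_{r+1}$. If $u_j<x<u_{j+1}$, then $\pi(u_j)<\pi(x)$ by the same lemma, so $\tau(x)\ge1$.

Consider the following system in six non-negative integer variables $\xi,u,z,y_1,y_2,y_3$:
\begin{gather*}
\xi=x,\qquad 0\le\alpha\xi-\mu y_1\le\mu-1,\qquad 0\le\xi-\kappa y_2\le\kappa-1,\\
u\le\xi-1,\qquad 0\le\alpha u-\mu y_3\le\alpha\xi-\mu y_1,\\
z\le\kappa-1,\qquad z+2\le\xi-\kappa y_2+(\kappa+1)u.
\end{gather*}
It has no solution for $x=0$. Let $1\le x<M$. The first line determines $\xi$, $y_1$ and $y_2$. The second line can be satisfied exactly when $u<x$ and $\pi(u)\le\pi(x)$, and it then determines $y_3$. The value $u=0$ always qualifies, and for it the third line says $z\le(x\bmod\kappa)-2$. For $u\ge1$ the third line leaves $\kappa$ values of $z$. So the number of solutions is
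\[
f(x)=\max\{0,(x\bmod\kappa)-1\}+\kappa\,\tau(x).
\]
By \eqref{residues}, $f(u_{j+1})=\sigma_j$ for $1\le j\le r$. For every other $x$ with $1<x<M$ we have $f(x)\ge\kappa>k$.

Adding a slack variable to each of the nine inequalities gives a matrix with $N=15$ columns. Theorem \ref{main}, with $K=k$ and $H$ large enough, yields $23$ minimal coins. Their $r$ largest $k$-holes are the numbers $b_j=B+u_{j+1}$, and $p_a(b_j)=\sigma_j$. If the $\sigma_j$ are distinct, then $g_{\sigma_j}(a)=b_j$. The theorem is proved.

\section{Proof of Theorem \ref{three}: Three coins}\label{secthree}

Let $k\ge1$ be a value of $p_a$. We must show that it is also taken at an integer larger than $\frob_1(a)$.

We first reduce to pairwise coprime coins, as in \cite{ADL,Brown}. Suppose that $d=\gcd(a_2,a_3)>1$, and put $a'=(a_1,a_2/d,a_3/d)$. Every integer can be written uniquely as $db'+ja_1$ with $0\le j<d$. In any representation of it, the coefficient of $a_1$ is congruent to $j$ modulo $d$, so $p_a(db'+ja_1)=p_{a'}(b')$. Thus $g_i(a)$ exists if and only if $g_i(a')$ does, and then $g_i(a)=d\,g_i(a')+(d-1)a_1$. Repeating this step for the other pairs, we may assume that the coins are pairwise coprime. If one of them equals $1$, then $\frob_1(a)=-1$ and there is nothing to prove. So let $2\le a_1<a_2<a_3$, and write $F=\frob_1(a)$.

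\begin{lemma}\label{half}
$2(F+a_1)<a_2a_3$.
\end{lemma}

\begin{proof}
The number $F+a_1$ is the least representable integer in its residue class modulo $a_1$. If $a_3\equiv a_2\pmod{a_1}$, then $a_3\ge a_1+a_2>2a_1$. The multiples $0,a_2,\dots,(a_1-1)a_2$ meet all residue classes, so $F+a_1<a_1a_2<a_2a_3/2$.

Otherwise $S=\{0,a_2,a_3\}$ consists of three residues modulo $a_1$, and the non-zero ones are units. Chowla's theorem \cite{Chowla} states that if $0\in S\subset\Z/a_1\Z$ and all other elements of $S$ are units, then $|X+S|\ge\min(a_1,|X|+|S|-1)$ for every non-empty $X$. So the $h$-fold sumset of $S$ has at least $\min(a_1,2h+1)$ elements, and it contains all residues when $h=\lfloor a_1/2\rfloor$. Hence $F+a_1\le a_1a_3/2<a_2a_3/2$.
\end{proof}

Now let $p_a(b)=k$ with $b<F$. Let $\omega$ be the least representable integer congruent to $F-b$ modulo $a_1$, so that $\omega\le F+a_1$. Then $p_a(b+\omega)\ge k$, and $b+\omega<a_2a_3$ by Lemma \ref{half}. Since $F$ is not representable, $b+\omega=F+ha_1$ with $h\ge1$.

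The difference $p_a(c)-p_a(c-a_1)$ counts the representations of $c$ by $a_2$ and $a_3$ alone. As these two coins are coprime, it is $0$ or $1$ for $c<a_2a_3$. Therefore the sequence
\[
p_a(F),\ p_a(F+a_1),\ \dots,\ p_a(F+ha_1)
\]
starts at $0$, rises by at most one at each step, and ends at $k$ or above. So it takes the value $k$ at an integer larger than $F$. The theorem is proved.

\end{document}
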